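\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Every $4$-Manifold of Signature Zero Has Two Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of charts in an atlas of a closed smooth $4$-manifold. For an orientable manifold this number is two if the signature vanishes, and three otherwise. In the first case the manifold is even a union of two strictly pseudoconvex domains of $\C^2$, which sharpens a theorem of Akbulut and Matveyev. For a nonorientable manifold the answer depends on the orientation cover and on linking forms of hypersurfaces. We also find an atlas with two charts on every closed stably parallelizable manifold of dimension other than $30$, $62$ and $126$.
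\end{abstract}

\maketitle

\section{Introduction}

We begin with the terms needed to state the results. All manifolds and maps are smooth, $X$ is a closed connected manifold of positive dimension, and $\sigma$ denotes signature.

\begin{defn}
A \emph{chart} of $X^n$ is an open subset, not necessarily connected, which embeds in $\R^n$. We write $N(X)$ for the least number of charts that cover $X$.
\end{defn}

Clearly $N(X)\geq 2$. Let $\ind(X)$ be the least $k$ such that the orientation cover of $X$ is pulled back from $S^k\to\RP^k$. Thus $\ind(X)\le n$, and $\ind(X)=0$ exactly when $X$ is orientable. The linking form of a closed orientable $3$-manifold $Y$ is \emph{hyperbolic} if $\Tors H_1(Y)$ is a direct sum of two subgroups on each of which the form vanishes.

\begin{defn}
A \emph{wall} in $X^4$ is a closed two-sided hypersurface $Y$, possibly empty or disconnected, such that
\begin{itemize}
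\item $X$ cut open along $Y$ is connected and orientable, and has signature zero;
\item every component of $Y$ has hyperbolic linking form.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $X$ be a closed $4$-manifold. If $X$ has a wall then $N(X)=2$. Otherwise $N(X)=\max\{3,\ind(X)+1\}$. In particular, an orientable $X$ has $N(X)=2$ if $\sigma(X)=0$, and $N(X)=3$ if $\sigma(X)\neq0$.
\end{thm}

There is no condition on the fundamental group or on the smooth structure. In the orientable case the two charts can be modelled on domains of holomorphy:

\begin{thm}\label{stein}
A closed oriented $4$-manifold $X$ has signature zero if and only if $X\cong U\cup_{\partial}-V$, where $U$ and $V$ are compact strictly pseudoconvex domains in $\C^2$, glued by a diffeomorphism of their boundaries.
\end{thm}

Part of the argument works in all even dimensions.

\begin{thm}\label{high}
We have $N(X)=2$ in each of the following cases.
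\begin{enumerate}
\item $X$ has dimension $2m\geq4$ and bounds a compact manifold whose tangent bundle is trivial over the $(m-1)$-skeleton.
\item $X$ is stably parallelizable and $\dim X\neq 30,62,126$.
\end{enumerate}
\end{thm}

\begin{rem}
The number $N(X)$ was studied by Berstein \cite{Be}. Hopkins \cite{H} treated real projective spaces, and G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Hoste \cite{GGH} treated $3$-manifolds. It differs from the least number of balls covering $X$ \cite{KT}, which is two only for homotopy spheres. An orientable $3$-manifold has two charts because it has a Heegaard splitting. An orientable $4$-manifold has three: use the handles of index $\leq1$, of index $2$, and of index $\geq3$. To our knowledge it was not known when two suffice.

Akbulut and Matveyev \cite{AM} split every closed oriented $4$-manifold into two abstract Stein domains, and Baykur \cite{Ba} arranged that the contact structures on the two boundaries agree. Theorem \ref{stein} decides when the domains can be taken inside $\C^2$. We make no claim about the contact structures. The method of correcting framings by carving out disks, which we use in Section \ref{carving}, comes from \cite{AM} and from Akbulut and Karakurt \cite{AK}. The new point there is a way of carving that keeps \emph{both} sides embedded in $\C^2$.
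\end{rem}

The lower bounds in Theorem \ref{main} are elementary, and the work lies in constructing atlases. We keep track of the complements of the two charts, and show that they can be kept disjoint through surgeries on circles and $2$-spheres. This turns the existence of two charts into a question of bordism.

\section{Proof of the Main Theorem}

We first deduce Theorem \ref{main} from Propositions \ref{relative}, \ref{fibers} and \ref{repair}, whose proofs occupy the next three sections. We use Novikov additivity of the signature throughout. A compact domain in $\R^4$, or in $Y\times\R$ for an orientable $3$-manifold $Y$, has zero intersection form, since any two cycles can be moved apart in the ambient space.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ is covered by $N$ charts. Orient them, and choose a subordinate partition of unity $\rho_1,\dots,\rho_N$. Send a point $x$ with a local orientation to $(\pm\rho_1(x),\dots,\pm\rho_N(x))\in\R^N-0$, where the signs compare the local orientation with those of the charts. This map is equivariant, so $N(X)\geq\ind(X)+1$. Proposition \ref{fibers} gives $N(X)\leq\max\{3,\ind(X)+1\}$. It remains to show that $N(X)=2$ if and only if $X$ has a wall.

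Suppose that $N(X)=2$. A regular level $M=\rho_1^{-1}(t)$, $0<t<1$, divides $X$ into compact connected pieces which embed in $\R^4$. Form the graph with a vertex for each piece and an edge for each component of $M$. Choose a maximal tree, and let $Y$ be the union of the components of $M$ which are not in the tree. Then $X$ cut along $Y$ consists of the pieces glued according to a tree, so it is connected and orientable with signature zero. Each component of $Y$ embeds in $S^4$, and such $3$-manifolds have hyperbolic linking form by Kawauchi and Kojima \cite{KK}. So $Y$ is a wall.

Conversely let $Y$ be a wall. By Proposition \ref{repair}, a bicollar of each component of $Y$ contains a closed connected hypersurface which separates its ends and embeds in $S^4$. Let $Y'$ be the union of these, and let $W$ be $X$ cut along $Y'$. We get $W$ from $X$ cut along $Y$ by attaching a connected piece of a bicollar to each boundary component. Hence $W$ is connected and orientable, and $\sigma(W)=0$. By Proposition \ref{relative} there are disjoint compact sets $F,G\subset X-Y'$ such that $X-Y'-F$ and $X-Y'-G$ embed in $\R^4$. Our first chart is $X-Y'-F$. The second is the disjoint union of a thin bicollar of $Y'$ and a small neighborhood of $F$ in $X-Y'-G$.

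Finally let $X$ be orientable. Cutting along a hypersurface does not change the signature, so a wall forces $\sigma(X)=0$. If $\sigma(X)=0$ then the empty set is a wall.
\end{proof}

\begin{cor}
A closed $4$-manifold needs five charts if and only if $w_1^4\neq0$.
\end{cor}

\begin{proof}
We may assume that $X$ is nonorientable. The only obstruction to $\ind(X)\le3$ is the Euler class of four copies of the orientation line bundle. It lies in $H^4(X;\Z)=\Z/2$ and reduces to $w_1^4$.
\end{proof}

For instance $\RP^2\times S^2$, $\RP^2\times\RP^2$ and $\RP^4$ have $N=3$, $4$ and $5$ respectively. The next example shows that the condition on linking forms cannot be dropped.

\begin{exam}
Let $X$ be the mapping torus of an orientation reversing diffeomorphism of a rational homology $3$-sphere $M$. Then $\ind(X)=1$. If $M$ has hyperbolic linking form then it is a wall, so $N(X)=2$.

If $|H_1(M)|$ is not a square, as for $M=\RP^3$, then $N(X)=3$. Indeed, since $b_1(X)=1$, a wall $Y$ would be connected and dual to a generator of $H^1(X;\Z)$. It would lift to $M\times\R$ and cobound with some $M\times\{t\}$ a domain with zero intersection form. The linking form on the boundary of such a domain is Witt trivial \cite{AHV}, so $|H_1(M)|\cdot|\Tors H_1(Y)|$ is a square. But the second factor is a square and the first is not.
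\end{exam}

\section{Cuts and Surgeries}

In this section $W$ is a compact manifold of dimension $n=2m\geq4$.

\begin{defn}
A \emph{cut} of $W$ is a compact set $F$ in the interior of $W$ such that $W-F$ embeds in $\R^n$. It is \emph{thin} if it is a countable union of submanifolds, not necessarily closed, of dimension at most $m$.
\end{defn}

\begin{lem}\label{surgery}
Suppose that $W$ has two disjoint thin cuts.
\begin{enumerate}
\item The result of surgery on a framed $p$-sphere in the interior of $W$, with $m-1\leq p\leq 2m-2$, has two disjoint thin cuts.
\item The result of surgery on finitely many disjoint framed circles in the interior of $W$ has two disjoint cuts.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the cuts $F$ and $G$. After a small isotopy the sphere $S$ is transverse to the countably many submanifolds which make them up. Let $S^p\times D^q$ be its framed neighborhood, where $q=n-p$. The surgered manifold is
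\[
W'=(W-S)\cup(\operatorname{int}D^{p+1}\times S^{q-1}),\qquad (x,r\theta)\sim(rx,\theta),
\]
for $x\in S^p$, $\theta\in S^{q-1}$ and $0<r<1$. Put $B=\{0\}\times S^{q-1}$, so that $W'-B=W-S$, and put
\[
F'=(F-S)\cup B,\qquad G'=(G-S)\cup B .
\]
The complements of these sets are the open sets $W-F-S$ and $W-G-S$, so they are cuts of $W'$. They are thin because $q-1\leq m$. They meet exactly in $B$, and we will move $G'$ off $F'$.

For $A\subset S^p$ let $C(A)\subset\R^{p+1}$ be the union of $0$ and the rays through points of $A$. The sets $P=F\cap S$ and $Q=G\cap S$ are compact and disjoint, and are countable unions of submanifolds of dimension at most $p-m$. So the set of differences
\[
\Delta(P,Q)=\{u-w:\ u\in C(P),\ w\in C(Q)\}
\]
is a countable union of smooth images of manifolds of dimension at most $2(p-m+1)\leq p$. Hence there is a vector $v\in\R^{p+1}$ outside it.

There are neighborhoods $P^+,Q^+$ of $P,Q$ in $S^p$ with $v\notin\Delta(P^+,Q^+)$. This is clear if $P$ or $Q$ is empty. Otherwise its failure would give $v=a_ix_i-b_iy_i$, with $a_i,b_i\geq0$ and unit vectors $x_i\to x\in P$, $y_i\to y\in Q$. Since $x\neq y$, the numbers $a_i,b_i$ are bounded, and in the limit $v\in\Delta(P,Q)$.

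Use coordinates $(z,\theta)$ on $D^{p+1}\times S^{q-1}$. By compactness of $F$ and $G$ there is $\eps>0$ such that, in the region $|z|\leq\eps$,
\[
F'\subset C(P^+)\times S^{q-1},\qquad G'\subset C(Q^+)\times S^{q-1}.
\]
Let $\varphi_t$ be the flow of a vector field which is supported in this region and equals $(v,0)$ for $|z|\leq\eps/2$. Take $t>0$ small. A point $(z,\theta)\in G'$ with $|z|<\eps/4$ goes to $(z+tv,\theta)$. This is not in $F'$, since otherwise $v\in\Delta(P^+,Q^+)$. The rest of $G'$ is compact and disjoint from $F'$, and it stays so. Thus $F'$ and $\varphi_t(G')$ are disjoint thin cuts.

(2) Since $1+m<n$, the circles can be moved off $F\cup G$. Add the spheres $B$ to $F$, and add parallel copies of them to $G$.
\end{proof}

\begin{prop}\label{relative}
Let $W$ be a compact connected oriented $4$-manifold with $\sigma(W)=0$, each of whose boundary components embeds in $S^4$. Then $W$ has two disjoint thin cuts.
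\end{prop}

\begin{proof}
A component of $\partial W$ divides $S^4$ into two domains, and is the oriented boundary of one of them. Let $W_0$ be the interior connected sum of the domains so chosen, or $S^4$ if $W$ is closed. Then $\partial W_0=\partial W$, and $W_0$ embeds in $S^4$. So any two interior points are disjoint thin cuts of $W_0$.

The closed manifold $W\cup-W_0$ has signature zero, so by Rokhlin's theorem it bounds. This gives a connected oriented cobordism from $W_0$ to $W$ which is a product along the boundary. It has a handle decomposition with handles of indices $1,2,3,4$ attached in that order, and all its levels are connected. As in \cite{W}, we replace the $1$- and $4$-handles. A $1$-handle changes a level $M$ to $M\#(S^1\times S^3)$, and so does surgery on an unknotted $2$-sphere. A $4$-handle makes the reverse change, and so does surgery on a circle. Hence $W$ is obtained from $W_0$ by a sequence of surgeries on circles and $2$-spheres. Apply Lemma \ref{surgery}(1) with $m=2$ to each of them.
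\end{proof}

\section{Fibers}

Call a compact subset of $X^4$ \emph{Euclidean} if it lies in a chart. We use the following standard covering argument.

\begin{lem}\label{cover}
If $f:X\to Q$ is a map to a closed $k$-manifold and every fiber of $f$ is Euclidean, then $N(X)\leq k+1$.
\end{lem}

\begin{proof}
Each point of $Q$ has a neighborhood whose preimage is a chart. Triangulate $Q$ so finely that each open vertex star of the barycentric subdivision lies in such a neighborhood. For $0\le j\le k$ the stars of the barycenters of the $j$-simplices are disjoint, so the preimage of their union is a chart.
\end{proof}

\begin{prop}\label{fibers}
Every closed $4$-manifold satisfies $N(X)\leq\max\{3,\ind(X)+1\}$.
\end{prop}

\begin{proof}
Lemma \ref{cover} applied to the identity gives $N(X)\leq5$. So let $k$ be $2$ or $3$ and suppose that $\ind(X)\leq k$. Choose a stable map $f:X\to\RP^k$ inducing the orientation cover; stable maps are dense in these dimensions \cite{GG}. A fiber $K$ of $f$ has an orientable neighborhood and contains finitely many critical points. It suffices to show that $K$ is Euclidean.

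Let $k=3$. Choose small disjoint balls about the critical points in $K$, with boundaries transverse to $K$. Outside these balls $K$ is a compact $1$-manifold. So $K$ has a neighborhood which is a disjoint union of orientable $1$-handlebodies, and this embeds in $\R^4$.

Let $k=2$. Near a critical point $f$ has one of the forms
\[
(t,x,y,z)\mapsto(t,\pm x^2\pm y^2\pm z^2),\qquad (t,x,y,z)\mapsto(t,z^3+tz\pm x^2\pm y^2).
\]
Take a small round ball about each critical point in $K$. By weighted homogeneity its boundary is transverse to $K$. It meets $K$ in circles lying on the $2$-sphere $t=0$, and $f$ gives them the framing of this sphere. So they form a $0$-framed unlink. The part $\Sigma$ of $K$ outside the balls is a compact oriented surface, and a neighborhood of $K$ consists of the balls with $\Sigma\times D^2$ attached along these unlinks.

Embed the balls disjointly in $\R^4$, preserving orientations. The unlinks bound disjoint disks just outside the balls. Join these disks by tubes, compatibly with their orientations, and add trivial handles and unknotted closed components. In this way we embed $\Sigma$ outside the balls, with the prescribed boundary. The $0$-framing extends over each component of $\Sigma$, because capping that component with disks inside the balls gives a closed oriented surface in $\R^4$, whose normal bundle is trivial. So the neighborhood of $K$ embeds in $\R^4$.
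\end{proof}

\section{Repairing Walls}

A $3$-manifold with hyperbolic linking form need not embed in $S^4$; the Poincar\'e sphere does not. We show that this can be corrected inside a collar. For closed connected oriented $3$-manifolds write $Y\succ Y'$ if $Y'$ embeds in $Y\times(-1,1)$ and separates the ends. This relation is transitive.

\begin{lem}\label{unlinks}
Let $J_+$ and $J_-$ be disjoint links in $Y$, each of which is an unlink by itself. If $Y'$ is the result of $0$-surgery on $J_+\cup J_-$, then $Y\succ Y'$.
\end{lem}

\begin{proof}
Push spanning disks of $J_+$ into $Y\times[0,1)$ and spanning disks of $J_-$ into $Y\times(-1,0]$. Add neighborhoods of the former to $Y\times(-1,0]$, and remove neighborhoods of the latter. The boundary of the result is $Y'$.
\end{proof}

For $Y=S^3$ this is the well known fact that $0$-surgery on a union of two unlinks embeds in $S^4$. To reach such a diagram we use $\Delta$-moves. A $\Delta$-move takes place in a ball which meets a link in three trivial strands. It joins these strands to the components $B_1,B_2,B_3$ of the Borromean rings by three standard bands. If any one ring and its band are omitted, the picture becomes trivial. Two ordered oriented links with the same pairwise linking numbers are related by $\Delta$-moves and isotopies \cite{Ma,MN}.

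\begin{lem}\label{delta}
Let $Y$ be surgery on a framed link $L_1\cup L_2\subset S^3$, where the components of $L_1$ have pairwise linking numbers zero. Then $Y\succ Y'$, where $Y'$ is surgery on a framed link $L_1'\cup L_2\cup J$ such that
\begin{itemize}
\item $L_1'$ is an unlink, and $L_1'\cup L_2$ has the same linking matrix as $L_1\cup L_2$;
\item $J$ is a $0$-framed unlink which is split from $L_2$ and has linking numbers zero with $L_1'$.
\end{itemize}
\end{lem}

\begin{proof}
A sequence of $\Delta$-moves turns $L_1$ into an unlink. Consider the first of them. Its ball can be shrunk to a neighborhood of a tripod, so we may assume that it misses $L_2$. Band the first strand to $B_1$. This changes $L_1\cup L_2$ only by an isotopy. Each of $B_2$ and $B_3$ by itself bounds a disk in the ball missing the link, so it is an unknot in $Y$. By Lemma \ref{unlinks} we may add $B_2$ and $B_3$ to the diagram with framing $0$.

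Now slide the second strand over $B_2$ and the third over $B_3$. This performs the $\Delta$-move on $L_1$ and changes no framing or linking number. The two new components form an unlink in a ball disjoint from $L_2$. Count them as part of $L_2$, and repeat.
\end{proof}

\begin{prop}\label{repair}
If $Y$ has hyperbolic linking form, then $Y\succ Y'$ for some $Y'$ which embeds in $S^4$.
\end{prop}

\begin{proof}
Write one of the two isotropic summands of $\Tors H_1(Y)$ as $\bigoplus\Z/d_j$, and take the dual generators in the other. We see that $H_1(Y)$ with its linking form is presented by
\[
A=\bigoplus_j\begin{pmatrix}0&d_j\\ d_j&0\end{pmatrix}\oplus(0)\oplus\dots\oplus(0).
\]
Two symmetric integer matrices which present the same group and linking form become congruent after adding diagonal blocks $(\pm1)$ \cite{D}. So after blow ups and handle slides, $Y$ has a surgery diagram with linking matrix $A\oplus(\pm1)\oplus\dots\oplus(\pm1)$.

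Apply Lemma \ref{delta} with $L_1$ the sublink of $\pm1$-framed components. They become an unlink, and we blow them down. The linking matrix is now $A$ with more zero blocks. So we can divide the components into two sublinks $L_+$ and $L_-$, each having zero linking matrix.

Apply Lemma \ref{delta} to make $L_+$ an unlink, and put the new components in $L_-$. Then apply it to make $L_-$ an unlink, and put the new components in $L_+$. These last form an unlink split from $L_+$, so $L_+$ is still an unlink. We have reached $0$-surgery on a union of two unlinks.
\end{proof}

\section{Carving}\label{carving}

We now turn to Theorem \ref{stein}. Let $U$ be a compact oriented $4$-manifold with a given orientation preserving embedding in $\C^2$, and let $J$ be the induced complex structure. Call $U$ \emph{good} if $J$ is homotopic, through almost complex structures, to a Stein structure. We rely on the following theorem \cite{G2}.

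\begin{thm}[Gompf]\label{gompf}
If $U$ is good, its embedding is isotopic to one whose image is a compact strictly pseudoconvex domain.
\end{thm}

A Stein structure extends over $1$-handles, and over $2$-handles attached along Legendrian knots with framing $\tb-1$ \cite{E,G1}. Stabilizing a Legendrian knot lowers $\tb$ by one and changes the rotation number by either of $\pm1$. Under connected sum across a $1$-handle, $\tb+1$ and the rotation number are additive \cite{EH}.

We keep track of $J$ as follows. Its determinant line bundle is trivialized by the coordinates of $\C^2$, and we carry this trivialization along all homotopies of $J$. Once $J$ is Stein on a subdomain $U_0$, we get a trivialization of the contact structure on $\partial U_0$, and we use it to define $\rot$. Suppose that a $2$-handle of $U$ is attached to $U_0$ along a Legendrian knot with framing $\tb-1$. The relative Chern number on the handle is $\rot$ for the Stein structure \cite{G1}, and is $0$ for $J$. Two extensions over the handle differ by an element of $\pi_2(S^2)=\Z$, and their Chern numbers differ by twice this element. Hence
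\begin{equation}\label{rot}
\text{$\rot$ is even, and if $\rot=0$ the union of $U_0$ and the handle is good.}
\end{equation}

\begin{defn}
A \emph{model} consists of a properly embedded disk $D\subset B^4$, an unknot $K\subset S^3-\partial D$ having linking number zero with $\partial D$, and a Stein structure on the exterior $E$ of $D$ for which $K$ is Legendrian with $\tb(K)\geq0$. Here $\tb$ is measured against the Seifert framing in $S^3$.
\end{defn}

Let $h$ be a $2$-handle attached to $U_0$ along a knot $K_0$. Form the boundary connected sum of $2k$ copies of the pair $(B^4,K)$, with $k$ copies for each orientation of $K$. This is a ball containing $2k$ copies of $D$, with an unknot in its boundary. Identify it with $h$, preserving orientations, so that a neighborhood of the unknot is the attaching region. To \emph{carve} $h$ is to remove neighborhoods of these disks.

Gluing along a solid torus amounts to attaching a $1$-handle and a $2$-handle. So carving turns $U_0\cup h$ into
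\begin{equation}\label{carved}
(U_0\natural E\natural\cdots\natural E)\cup(\text{a $2$-handle along }K_0\#K\#\cdots\#K),
\end{equation}
where the framing is the sum of that of $h$ and the Seifert framings. If $U_0\cup h$ is one side of a splitting of $X$, we give the removed neighborhoods to the other side. There they are $2$-handles attached along the copies of $\partial D$.

\begin{lem}\label{carve}
Let $U\subset\C^2$ be obtained by attaching $2$-handles to a connected good $U_0$. For any model, carving all these handles with $k$ large makes $U$ good.
\end{lem}

\begin{proof}
Make $J$ Stein on $U_0$, and make the attaching circles Legendrian. The manifold $E$ is a homology circle, so any two almost complex structures on it are homotopic. We can therefore deform $J$, relative to $U_0$, to the Stein structure on the boundary connected sum in \eqref{carved}.

Since $K$ is null-homologous in $E$, its rotation number does not depend on the trivialization over $E$. The contributions of the $2k$ copies therefore cancel. So each attaching circle keeps its rotation number, while its $\tb$ grows by at least $2k$. For $k$ large, the number of stabilizations needed to make the framing equal to $\tb-1$ exceeds $|\rot|$. By \eqref{rot} the resulting rotation number is even, so we can choose the signs of the stabilizations to make it zero. Now \eqref{rot} applies.
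\end{proof}

We need two models. The first gives the kinky handles of \cite{G1}.

\begin{exam}[The Whitehead model]\label{wh}
The Legendrian Whitehead double of a Legendrian knot lies in a tubular neighborhood of that knot, and is untwisted with respect to the contact framing. With respect to a Seifert surface in this neighborhood it has $\tb=1$ and $\rot=0$.

Let $D$ be an unknotted disk. Give $E=S^1\times B^3$ the standard Stein structure, so that parallel meridians of $\partial D$ are Legendrian with contact framing $0$. Let $K$ be the Legendrian Whitehead double of one meridian. Then $K\cup\partial D$ is a Whitehead link, and we have a model. An isotopy of $S^3$ interchanges the components of this link, so $\partial D$ is the Whitehead double of a meridian of $K$, with the same clasp. Thus when a handle is carved with this model, the circles $\partial D$ are untwisted Whitehead doubles of parallel copies of its belt circle.
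\end{exam}

These doubles need not bound disks outside the other side of the splitting in $\C^2$, so that side may cease to embed. The second model avoids this. Like the construction in \cite[Section 4]{AK}, it starts from a cancelling pair of handles whose $2$-handle has too large a framing.

\begin{lem}[The cable model]\label{cable}
There is a model in which $\partial D$ bounds an embedded disk in $(S^3-K)\times[0,1]$.
\end{lem}

\begin{proof}
In the boundary of the Stein domain $S^1\times B^3$ take a Legendrian circle $S^1\times\{pt\}$, with a standard neighborhood $H=A\times[-1,1]$. Here $A$ is the annulus in which fronts are drawn. Measure framings in $H$ using its standard embedding in $\R^3$, so that a front without cusps has $\tb$ equal to its writhe. Let $K$ be a parallel Legendrian circle outside $H$.

Draw three concentric circles in $A$. Call the outer one $\alpha$, and join the other two by one positive crossing to form a knot $\beta$. Then $\tb(\alpha)=0$, $\tb(\beta)=1$, and their linking number is zero. Orient $\alpha$ and $\beta$ in opposite directions, and let $P$ be their band sum along a flat radial band $b$ from $\alpha$ to the adjacent strand of $\beta$. The diagram of $P$ has one crossing and winds once around $A$. So one of its two loops is a removable kink, and $P$ is isotopic to the core of $H$.

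Attach a $2$-handle along $P$ with framing $0$. The result is $B^4$, and $H$ becomes a solid torus $H'\subset S^3-K$ in which the longitudes of $\partial H$ bound meridian disks. In particular $K$ is an unknot, and $\tb(K)=0$ with respect to its Seifert framing. Let $c$ be a small circle around the band $b$, and let $D$ be its spanning disk pushed into $S^1\times B^3$.

Removing $D$ from $S^1\times B^3$ adds a $1$-handle, and $P$ becomes the connected sum of $\alpha$ and $\beta$ across it. The framing of $P$ is the sum of their $0$-framings, while their Legendrian sum has $\tb=0+1+1=2$. After one stabilization the framing is $\tb-1$. So $E$ is Stein, and $K$ is still Legendrian with $\tb(K)=0$.

The circle $c$ crosses $A\times\{0\}$ once on each side of $b$. Join these two points by an arc which goes around $A$ between $\alpha$ and $\beta$, and attach a vertical band to $c$ along this arc. The band move splits $c$ into two circles which go around $A$, one passing over $b$ and the other under it. They move vertically in $H-P$ to longitudes in $A\times\{1\}$ and $A\times\{-1\}$, and these bound disjoint disks in $H'$. So $c=\partial D$ bounds a disk in $H'\times[0,1]$. In particular its linking number with $K$ is zero.
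\end{proof}

Suppose that $X=U\cup-V$, and that we carve handles of $U$ with the cable model. Then the circles $\partial D$ bound disjoint disks in an exterior collar of $V$. These disks give them the same framings as the disks $D$, namely the Seifert framings. So \emph{an embedding of $V$ in $\C^2$ extends over the new $2$-handles of $V$}.

\begin{proof}[Proof of Theorem \ref{stein}]
The condition $\sigma(X)=0$ is necessary by additivity. Assume it, and let $F,G$ be the disjoint thin cuts given by Proposition \ref{relative}. Choose a closed hypersurface separating $F$ from $G$. Since $X-F-G$ is connected, we can tube its components together in $X-F-G$. This gives $X=U\cup-V$ with $\partial U=\partial V$ connected, where $U$ and $V$ embed in $\C^2$.

Choose a handle decomposition of $U$ with one $0$-handle and no $4$-handle, and give its $3$-handles to $V$. This adds boundary summands $S^1\times B^3$ to $V$, which therefore still embeds. Then do the same with the roles reversed. Now both sides have handles of index at most $2$. Fix orientation preserving embeddings of them in $\C^2$. We change the splitting four times, writing $X=U_i\cup-V_i$ after the $i$th change, and using Lemma \ref{carve} each time.

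\smallskip
\textbf{Step 1.} Carve the $2$-handles of $U$ with the cable model. Then $U_1$ is good, and the embedding of $V$ extends to $V_1$.

\smallskip
\textbf{Step 2.} Carve all the $2$-handles of $V_1$ with the cable model. Then $V_2\subset V_1$ is good, and the embedding of $U_1$ extends to $U_2$.

\smallskip
\textbf{Step 3.} Carve the new $2$-handles of $U_2$ with the Whitehead model. Then $U_3\subset U_2$ is good. These handles were taken from $V_1$, so $V_3\subset V_1$.

\smallskip
\textbf{Step 4.} Carve the new $2$-handles of $V_3$ with the Whitehead model. Then $V_4\subset V_1$ is good. These handles were taken from $U_2$, so $U_4\subset U_2$.

\smallskip
The exchange stops here, for the same reason as in \cite{AM}. The belt circles of the handles carved in Step 4 are the $0$-framed meridians of the disks removed in Step 3. So by Example \ref{wh}, $U_4$ is obtained from $U_3$ by attaching $0$-framed handles along untwisted Whitehead doubles of parallel copies of these meridians. The clasps are those of Legendrian doubles, because $\partial U_3=\partial V_3$ as oriented manifolds.

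In the Stein structure on $U_3$ given by Lemma \ref{carve}, these copies lie in the summands $E$, away from the attaching circles, and are Legendrian with contact framing $0$. Their Legendrian doubles have $\tb=1$ and $\rot=0$. By \eqref{rot}, $U_4$ is good. Apply Theorem \ref{gompf} to $U_4$ and $V_4$.
\end{proof}

\section{Higher Dimensions}

\begin{proof}[Proof of Theorem \ref{high}]
(1) The case $m=2$ is part of Theorem \ref{main}, so let $m\geq3$ and $X=\partial Z$. By the hypothesis on the tangent bundle, surgery below the middle dimension makes $Z$ $(m-1)$-connected. By Smale's handle cancellation \cite{S}, $Z$ is then a ball with handles of indices $m,\dots,2m$, attached in increasing order.

Two points are disjoint thin cuts of $S^{2m}$. The handles of index less than $2m$ perform surgeries on spheres of dimensions $m-1,\dots,2m-2$. So by Lemma \ref{surgery}(1), the level just below the handles of index $2m$ has two disjoint thin cuts. This level is the connected sum of $X$ with copies of $S^1\times S^{2m-1}$, so $X$ is obtained from it by surgery on disjoint circles. By Lemma \ref{surgery}(2), $X$ has two disjoint cuts. Their complements are the two charts.

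(2) Let $n=\dim X$. The cases $n\leq2$ are clear, and if $n=4$ then $\sigma(X)=0$. If $n=2m+1$, general position suffices. Indeed $X$ is a union of two parallelizable handlebodies with handles of index at most $m$. Each immerses in $\R^n$ by Hirsch's theorem. A generic immersion embeds a neighborhood of the $m$-dimensional spine, and the handlebody shrinks into this neighborhood.

Let $n=2m\geq6$ and frame $X$. Unless $n\equiv2\pmod4$ and the Kervaire invariant is nonzero, $X$ is framed bordant to a homotopy sphere $\Sigma$ \cite{KM}. In our range the Kervaire invariant can be nonzero only for $n=6,14$ \cite{Br,HHR}. In these two dimensions we cancel it by adding a suitably framed $S^m\times S^m$, and then fill this boundary component of the bordism with $S^m\times D^{m+1}$. In every case $X\#-\Sigma$ satisfies (1), so it has two charts $O_1,O_2$.

Form the connected sum with $\Sigma$ in a ball inside $O_1\cap O_2$. Then $X$ is covered by $O_1\#\Sigma$ and $O_2\#\Sigma$, and these embed in $\R^n\#\Sigma\cong\R^n$.
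\end{proof}

\end{document}
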